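\documentclass[12pt]{amsart}
\usepackage{geometry,amssymb,mathrsfs}
\usepackage[colorlinks,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{question-A}{Question A}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Critical growth for the reconstruction of harmonic functions]{The critical growth for the reconstruction of harmonic functions from point processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a Poisson process, or an invariant determinantal process with Hermitian kernel, of intensity $\lambda$ on the real hyperbolic space of dimension $m\ge 2$. We prove that, almost surely, one linear formula recovers from their values on $X$ all harmonic functions with growth exponent below
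\[
(1-o(1))\,2\pi\big(\lambda/|S^{m-2}|\big)^{1/(m-1)},\qquad \lambda\to\infty .
\]
The constant is sharp: with $1+o(1)$ in place of $1-o(1)$, there is a non-zero harmonic function of that growth vanishing on $X$. In particular, every weighted harmonic Bergman space can be reconstructed from a process of constant intensity. The proof rests on a Jensen inequality for harmonic functions with random zeros, valid in all dimensions.
\end{abstract}

\maketitle

\section{The reconstruction problem}

\subsection{Formulation of the problem}
Fix $m\ge2$ and put $n=m-1$. Let $\HH^m$ be the real hyperbolic space of curvature $-1$, with distance $d$, volume $\mu$ and base point $o$. Harmonicity always refers to the hyperbolic Laplacian. For a harmonic function $u$ set
\[
\|u\|_{z,R}^2=\frac1{\mu(B(z,R))}\int_{B(z,R)}|u|^2d\mu,\qquad
\gamma(u)=\limsup_{R\to\infty}\frac{\log\|u\|_{z,R}}R .
\]
The \emph{growth exponent} $\gamma(u)$ does not depend on $z$. For $\alpha>-1$, the Bergman space $B^2_\alpha$ consists of the harmonic functions that are square-integrable against $(1-|z|^2)^\alpha dz$ in the ball model. This measure is comparable to $e^{-(\alpha+m)d(o,z)}d\mu(z)$, so
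\begin{equation}\label{berg}
\gamma(u)<\tfrac{1+\alpha}2\ \Longrightarrow\ u\in B^2_\alpha\ \Longrightarrow\ \gamma(u)\le\tfrac{1+\alpha}2 .
\end{equation}

Bufetov and Qiu \cite{BQ1} raised the problem of recovering all functions of a given space, on a single event of probability one, from their values on a random configuration $X$. They started from the zeros of the power series with independent standard complex Gaussian coefficients. These zeros form a determinantal process \cite{PV} and a uniqueness set for the holomorphic Bergman space \cite{BQS}. For harmonic functions we pose the problem as follows.

\begin{question-A}
Let $X$ be a point process with first intensity $\lambda\mu$. Up to which growth exponent can all harmonic functions be recovered from their restrictions to $X$?
\end{question-A}

No method can go beyond the number
\[
\gamma_c(X)=\inf\{\gamma(u): u\text{ is harmonic},\ u\ne0,\ u|_X=0\}.
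\]

\medskip
{\flushleft\bf I. Earlier results.}
\medskip

In \cite{BQ1} the value $u(z)$ is obtained as a limit of Patterson--Sullivan averages, with weights $e^{-sd(x,z)}$. For constant intensity this works simultaneously on Hardy-type spaces and on slightly larger ones, but no space $B^2_\alpha$ is reached. For the Gaussian zeros the averages provably break down on every Bergman space with a power weight, and their precise range is found in \cite{BQ2}. To reconstruct $B^2_\alpha$, it is assumed in \cite[\S6]{BQ1} that the density of points grows at least like $e^{(1+\alpha)d(o,z)}$.

For holomorphic functions on the disk, Jensen's formula and canonical products relate zeros to growth. They underlie the density theorems of Korenblum and Seip \cite{HKZ,Se}. Neither tool is available for harmonic functions: a bounded one can vanish on a whole hyperplane, and products of harmonic functions are not harmonic. The sampling and interpolation theorems for harmonic Bergman spaces that we know of, see \cite{CR} and, for $\HH^m$, \cite{Ur}, concern sufficiently fine nets and sufficiently separated sequences. They give no critical density. Nor do they apply to a Poisson configuration, which has arbitrarily large holes and clusters.

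\medskip
{\flushleft\bf II. The critical growth.}
\medskip

For Poisson and invariant determinantal processes we show that $0<\gamma_c(X)<\infty$ at every intensity, and that $\gamma_c(X)=(1+o(1))\gamma_*(\lambda)$ as $\lambda\to\infty$, where
\begin{equation}\label{gstar}
\gamma_*(\lambda)=2\pi\Big(\frac{\lambda}{|S^{n-1}|}\Big)^{1/n}.
\end{equation}
Here $|S^{n-1}|$ is the area of the unit sphere of $\R^n$, and $|S^0|=2$. The asymptotic holds uniformly over these processes and is attained by a linear formula that converges exponentially fast. In the plane $\gamma_*=\pi\lambda$, half of the exponent given by Jensen's formula for holomorphic functions. In $\HH^3$ one has $\gamma_*=\sqrt{2\pi\lambda}$.

\medskip
{\flushleft\bf III. Informal description of the proofs.}
\medskip

There are about $2l^n/n!$ spherical harmonics of degree less than $l$. If a ball contains more random zeros of $u$ than this, linear algebra makes $u$ exponentially small on a set of positive measure. That set could be a small part of the ball. We spread it over a whole sphere by showing that the logarithm of a Gram determinant depends, to leading order, only on the macroscopic density of the points. It follows that $u$ grows at least like a polynomial of degree $l$. A Peierls argument makes this estimate global.

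In the opposite direction, counting dimensions gives a localized harmonic function that vanishes on the nearby points of $X$ and peaks somewhere. Concentration of measure and invariance move the peak to a prescribed point. The peak functions are summed in a random weight, which increases faster where $X$ is exceptional.

Several classical ideas enter. Counting localized functions goes back to Landau \cite{La}. Choosing nodes of maximal determinant is the device of Fekete and Auerbach, and local information is extracted from the asymptotics of log-determinants in \cite{BBW}. Our frequency function is a variant of Almgren's. The beams of \S\ref{sec-beams} come from a standard harmonic morphism $\HH^m\to\HH^2$, see \cite{BW}.

\subsection{Structure of the paper}
\begin{enumerate}
\item \S\ref{sec-main} gives the reconstruction formula and the main results.
\item \S\ref{sec-pre} collects the facts on harmonic functions and point processes that we use.
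\item \S\ref{sec-jensen} proves the Jensen inequality.
\item \S\ref{sec-rec} proves the reconstruction statements.
\item \S\ref{sec-sharp} constructs harmonic functions of nearly minimal growth vanishing on $X$.
\end{enumerate}

\section{Main results}\label{sec-main}

\subsection{The reconstruction formula}
Let $K_{z,R}$ be the reproducing kernel of the space of harmonic functions on $B(z,R)$ with norm $\|\cdot\|_{z,R}$. Given a locally finite set $X$, choose real weights $p_x$ with
\[
\sum_{x'\in X\cap B(z,R)}K_{z,R}(x,x')\,p_{x'}=1\quad\text{for all }x\in X\cap B(z,R),
\]
and put
\[
\mathcal R_Ru(z)=\sum_{x\in X\cap B(z,R)}p_x\,u(x).
\]
The mean value property says that $K_{z,R}(\cdot,z)=1$. The linear system says that $\sum p_xK_{z,R}(\cdot,x)$ is the orthogonal projection of $1$ onto the span of the functions $K_{z,R}(\cdot,x)$. Hence the system is solvable, $\mathcal R_Ru(z)$ does not depend on the chosen solution, and
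\begin{equation}\label{error}
|u(z)-\mathcal R_Ru(z)|\le \mathcal E_X(z,R)\,\|u\|_{z,R},
\end{equation}
where
\[
\mathcal E_X(z,R)=\sup\{|v(z)|: v\text{ harmonic on }B(z,R),\ \|v\|_{z,R}\le1,\ v|_{X\cap B(z,R)}=0\}.
\]
The formula commutes with isometries and involves neither $\lambda$ nor the growth of $u$. Unlike Patterson--Sullivan weights, the $p_x$ depend on the mutual position of the points and are not required to be positive.

\subsection{Simultaneous reconstruction and its sharpness}

\begin{definition}
A point process on $\HH^m$ is \emph{admissible of intensity $\lambda$} if its first intensity is $\lambda\mu$ and it is either Poisson, or determinantal and induced by a locally trace class positive contraction of $L^2(\mu)$. It is \emph{invariant} if its law is preserved by the orientation-preserving isometries.
\end{definition}

Invariant examples include the Gaussian zeros, for which $m=2$ and $\lambda=1/4\pi$, their matrix analogues \cite{Kr}, and the processes induced by spectral projections of the Laplacian onto bounded intervals.

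\begin{theorem}\label{thm-main}
For every $\eps\in(0,1)$ there is $\lambda_0=\lambda_0(m,\eps)$ such that the following holds for $\lambda\ge\lambda_0$.
\begin{enumerate}
\item Let $X$ be admissible of intensity $\lambda$. Almost surely, for every $z\in\HH^m$ and all sufficiently large $R$,
\[
\mathcal E_X(z,R)\le e^{-(1-\eps)\gamma_*(\lambda)R}.
\]
Hence $u(z)=\lim_{R\to\infty}\mathcal R_Ru(z)$ simultaneously for all $z$ and all harmonic $u$ with $\gamma(u)<(1-\eps)\gamma_*(\lambda)$.
\item Let $X$ be admissible and invariant, of intensity at most $\lambda$. Almost surely there is a harmonic function $u\neq0$ on $\HH^m$ with
\[
u|_X=0\quad\text{and}\quad |u(z)|\le e^{(1+\eps)\gamma_*(\lambda)d(o,z)}\ \text{ for all }z.
\]
\end{enumerate}
\end{theorem}

Part (2) shows that $\gamma_c(X)$ is finite at every intensity. It is also positive.

\begin{theorem}\label{thm-all}
For every $\lambda>0$ there is $c=c(m,\lambda)>0$ with the following property. If $X$ is admissible of intensity $\lambda$, then almost surely $\mathcal E_X(z,R)\le e^{-cR}$ for every $z$ and all sufficiently large $R$.
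\end{theorem}

\subsection{Weighted Bergman spaces}
Say that $X$ \emph{reconstructs} a space if $\mathcal R_Ru(z)\to u(z)$ for all $u$ in that space and all $z$. The two theorems and \eqref{berg} give

\begin{corollary}
Let $X$ be admissible of intensity $\lambda>0$, and put
\[
\lambda_\alpha=|S^{n-1}|\Big(\frac{1+\alpha}{4\pi}\Big)^{n}.
\]
\begin{enumerate}
\item Almost surely $X$ reconstructs $B^2_\alpha$ for $-1<\alpha<-1+2c(m,\lambda)$. This applies in particular to the Gaussian zeros.
\item Let $\eps\in(0,1)$ and $\alpha\ge\alpha_0(m,\eps)$. If $\lambda\ge(1+\eps)\lambda_\alpha$, then almost surely $X$ reconstructs $B^2_\alpha$. If $\lambda\le(1-\eps)\lambda_\alpha$ and $X$ is invariant, then almost surely $X$ is not a uniqueness set for $B^2_\alpha$.
\end{enumerate}
\end{corollary}

\begin{corollary}
A Poisson process whose density with respect to $\mu$ is locally bounded and tends to infinity at infinity, however slowly, almost surely reconstructs all the spaces $B^2_\alpha$.
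\end{corollary}

\begin{proof}
For each $\lambda$, the process contains a Poisson process of intensity $\lambda$ conditioned to avoid a compact set. The conditioning event has positive probability, and $\mathcal E_X$ decreases when points are added. Apply Theorem \ref{thm-main}(1).
\end{proof}

\subsection{A Jensen inequality for harmonic functions}
Write $M_u(r)$ for the maximum of $|u|$ on $\overline B(o,r)$.

\begin{theorem}\label{thm-jensen}
Fix $0<T_1<T_2$ and $\eps\in(0,1)$, and let $X$ be admissible of intensity $\lambda$. With probability tending to $1$ as $\lambda\to\infty$, every $u\ne0$ that is harmonic near $\overline B(o,T_2)$ and vanishes on $X\cap B(o,T_2)$ satisfies
\begin{equation}\label{jensen}
\log\frac{M_u(T_2)}{M_u(T_1)}\ge(1-\eps)\int_{T_1}^{T_2}\Big(\frac{n!}2\,\lambda\mu(B(o,r))\Big)^{1/n}\frac{dr}{\sinh r}.
\end{equation}
\end{theorem}

\subsection{Open problems}
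Our results leave the following questions open.
\begin{itemize}
\item Find $\gamma_c(X)$ at a fixed intensity, for instance for the Gaussian zeros.
\item Estimate the error term in $\gamma_c(X)=(1+o(1))\gamma_*(\lambda)$.
\item Find the analogue of \eqref{gstar} for complex hyperbolic spaces.
\end{itemize}

\section{Preliminaries}\label{sec-pre}

Positive constants $c,C$ may change from line to line and never depend on $\lambda$, except in \S\ref{sec-all}. We fix a maximal $1$-separated set $V\subset\HH^m$. Every point is within distance $1$ of $V$, and a ball of radius $R$ contains at most $Ce^{nR}$ points of $V$.

\subsection{Spherical expansions}
In the ball model, $o=0$ and $B(o,r)=\{|z|<\tanh(r/2)\}$. A harmonic function on such a ball has an expansion
\[
u(z)=\sum_{j\ge0}F_j(|z|)\,u_j(z),\qquad F_j(t)={}_2F_1\big(j,1-\tfrac m2;j+\tfrac m2;t^2\big),
\]
where $u_j$ is a Euclidean harmonic polynomial, homogeneous of degree $j$ \cite[Chapter 6]{St}. Euler's integral gives $(1-t^2)^{m/2-1}\le F_j(t)\le1$. The dimensions $d_j$ of the spaces of these polynomials satisfy $d_j\le C(1+j)^{n-1}$ and $\sum_{j<l}d_j\sim2l^n/n!$. Using the normalized measure on the unit sphere, set
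\[
H_u(t)=\sum_j\|u_j\|^2_{L^2(S^n)}t^{2j},\qquad N_u(t)=\frac{tH_u'(t)}{2H_u(t)} .
\]
The \emph{frequency} $N_u$ is non-decreasing, because $\log H_u$ is convex in $\log t$. Moreover,
\begin{equation}\label{Hsup}
(1-t^2)^{m-2}H_u(t)\le\max_{|z|=t}|u|^2,\qquad |u(z)|^2\le H_u(t)\sum_jd_j(|z|/t)^{2j}.
\end{equation}

\subsection{Two consequences of analyticity}
By the interior estimates for analytic elliptic equations \cite{MN}, a harmonic function bounded by $1$ on $\{|z|<t\}$, $t\le1/2$, extends holomorphically to $\{z\in\C^m:|z|<t/C\}$ and is bounded there by $C=C(m)$.

\begin{lemma}[Remez inequality]\label{lem-remez}
There is $C_0=C_0(m)\ge2$ with the following property. Let $B=B(a,r)$, $r\le1/C_0$, and let $u$ be harmonic with $|u|\le1$ on $B^*:=B(a,C_0r)$. If $A\subset B$ and $\mu(A)\ge\theta\mu(B)>0$, then
\[
\log\frac1{\sup_A|u|}\le C_0\log\frac2\theta\cdot\Big(1+\log\frac1{\sup_B|u|}\Big).
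\]
\end{lemma}

\begin{proof}
We use \cite[Lemma 1]{Ko}: if $f$ is holomorphic on $\{|w|<5\}$, $|f(0)|\ge1$, $|f|\le M$ on $\{|w|\le4\}$, and $E\subset[0,1]$ has positive measure, then $1\le(C/|E|)^{\log_2M}\sup_E|f|$.
Take $a=0$, and let $z_0$ maximize $|u|$ on $\overline B$. By polar coordinates at $z_0$, some segment issuing from $z_0$, of length equal to the Euclidean diameter of $B$, meets $A$ in relative measure at least $c\theta$. Apply the quoted lemma to $u/u(z_0)$ on this segment, with $M=C/|u(z_0)|$.
\end{proof}

\begin{lemma}\label{lem-compact}
Let $\Omega\subset\R^m$ be compact, let $\mathcal U\subset\C^m$ be a neighbourhood of $\Omega$, and let $M>0$. Consider all $l\ge1$ and all $f$ holomorphic on $\mathcal U$ with $|f|\le e^{Ml}$ on $\mathcal U$ and $f\ge e^{-Ml}$ on $\mathcal U\cap\R^m$. The functions $l^{-1}\log f$ form a relatively compact subset of $L^1(\Omega)$.
\end{lemma}

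\begin{proof}
Restrict $f$ to a complex coordinate line through a real point near $\Omega$, and to a disk of fixed small radius about that point. By Jensen's formula $f$ has at most $Cl$ zeros $a_i$ in this disk. Divide by their Blaschke product and apply Harnack's inequality. On a smaller concentric disk we get $\log|f(w)|=\sum_i\log|w-a_i|+h(w)$ with $|\nabla h|\le Cl$. A translation by a small $\delta$ along a coordinate axis therefore changes $l^{-1}\log f$ by $O(\delta\log(1/\delta))$ in $L^1$ near $\Omega$. The Kolmogorov--Riesz criterion applies.
\end{proof}

\subsection{Point processes}
An admissible process of intensity $\lambda$ has the following known properties. A function of a configuration is called increasing if it does not decrease when a point is added.
\begin{itemize}
\item[(A1)] Its $k$-th correlation function with respect to $\mu$ is at most $\lambda^k$.
\item[(A2)] $\E\prod_{x\in X}(1+g(x))\le\exp(\lambda\int g\,d\mu)$ for compactly supported $g\ge-1$.
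\item[(A3)] Let $A$ be bounded, and let $F$ depend only on $X\cap A$ and change by at most $1$ when a point is added. Then, with absolute constants,
\[
\PP(|F-\E F|\ge b)\le C\exp\Big(-\frac{cb^2}{b+\lambda\mu(A)}\Big).
\]
\item[(A4)] $\E\prod F_i\le\prod\E F_i$ for increasing functions $F_i\ge0$ depending on disjoint regions.
\item[(A5)] $\E\sum_{x\in X}F(x,X\setminus\{x\})\le\lambda\int\E F(x,X)\,d\mu(x)$ if $F\ge0$ is increasing in its second argument.
\end{itemize}
For determinantal processes, (A1) is Hadamard's inequality and (A2) is the inequality $\det(I+T)\le e^{\operatorname{tr}T}$ for self-adjoint $T\ge-I$. Property (A3) is due to Pemantle and Peres \cite[\S3]{PP}, and (A4) is negative association \cite{Gh}, \cite[\S3]{Ly}. Property (A5) holds because the reduced Palm measure is determinantal with a smaller kernel \cite{ST}, and is therefore stochastically dominated by the process \cite[\S3]{Ly}. For Poisson processes see \cite{LP} and, for (A3), \cite{Wu}. In that case (A5) is an equality for all $F\ge0$, namely the Mecke formula.

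Conditioning on one component shows that (A2)--(A5) also hold for the union of two independent admissible processes, with $\lambda$ the sum of their intensities.

\section{The Jensen inequality}\label{sec-jensen}

In \S\S\ref{sec-jensen}--\ref{sec-rec} we work in the ball model. It suffices there to consider real-valued functions.

\subsection{Rare events}
Let $(\mathcal B_\lambda)$ be a family of sets of configurations in a fixed ball $B(o,T)$. We call it \emph{rare} if for every $p>0$ there is $\lambda(p)$ such that
\[
\PP\big(g_i^{-1}X\cap B(o,T)\in\mathcal B_\lambda\text{ for }i=1,\dots,k\big)\le p^k
\]
whenever $X$ is admissible of intensity $\lambda\ge\lambda(p)$, $k\ge1$, and $g_1,\dots,g_k$ are isometries for which the balls $g_iB(o,T)$ are disjoint.

The main result of this section is the following.

\begin{proposition}\label{prop-freq}
Fix $T>0$ and $\eps\in(0,1)$. Put $t=\tanh(T/2)$ and
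\[
l=\Big\lfloor(1-\eps)\Big(\frac{n!}2\lambda\mu(B(o,T))\Big)^{1/n}\Big\rfloor .
\]
Outside a rare event, every $u\ne0$ that is harmonic near $\overline B(o,T)$ and vanishes on $X\cap B(o,T)$ has $N_u(t)\ge(1-\eps)l$.
\end{proposition}

\begin{lemma}\label{lem-rare}
A union of a fixed number of rare families is rare. The following families are rare.
\begin{enumerate}
\item $\{|\#(X\cap A_\lambda)-\lambda\mu(A_\lambda)|\ge b\lambda\}$, for Borel sets $A_\lambda\subset B(o,T)$ and fixed $b>0$.
\item $\{U_\lambda(X)\ge1\}$, where $U_\lambda(X)=\sum_{Z\subset X\cap B(o,T)}h_\lambda(Z)$ with $h_\lambda\ge0$, provided that the mean of $U_\lambda$ for the Poisson process of intensity $\lambda$ tends to $0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a union of $J$ families, one family occurs for at least $k/J$ indices. This gives the bound $J^kp^{k/J}$. In (1), treat the two signs separately and apply (A2) and the exponential Chebyshev inequality to the number of points in $\bigcup g_iA_\lambda$. In (2), property (A1) bounds $\E\prod_iU_\lambda(g_i^{-1}X)$ by its value for the Poisson process, and that value factorizes.
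\end{proof}

\subsection{Comparison with a Poisson process}
Fix a compact set $\Omega\subset B(o,T)$ and a uniformly bounded family $\mathcal F$ of Borel functions that is relatively compact in $L^1(\Omega)$. Let $\Phi$ be a Borel function of finite sets $Y\subset\Omega$ such that
\[
\Phi(Y\cup\{z\})-\Phi(Y)=\Psi_Y(z)\quad(z\notin Y),
\]
where $\Psi_Y\in\mathcal F$, and $\Psi_Y\ge\Psi_{Y'}$ for $Y\subset Y'$. Let $B\subset\Omega$ be Borel. Both $\Phi$ and $B$ may depend on $\lambda$.

\begin{lemma}\label{lem-compare}
Fix $\tau\in(0,1)$ and $b>0$. Let $P$ be the Poisson process of intensity $\tau\lambda$ on $\Omega$. Outside a rare event,
\[
\int_B\Psi_{X\cap\Omega}\,d\mu\le\E\int_B\Psi_P\,d\mu+b .
\]
\end{lemma}

\begin{proof}
Write $X$ for $X\cap\Omega$. Put $\Delta=(1-\tau)/2$, $q_0\equiv\tau$ and $q_1=\tau+\Delta\mathbf 1_B$. As $s$ runs over $[0,4]$, let the pair of functions $(q,q')$ run linearly along the four sides of the loop
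\[
(0,q_0)\to(q_0,0)\to(q_1,0)\to(0,q_1)\to(0,q_0).
\]
Form $Y_s$ by keeping each $x\in X$ independently with probability $q(x)$ and adding an independent Poisson process $P_s$ of intensity measure $q'\lambda\mu$. Let $\E'$ denote expectation with $X$ fixed. Russo's formula and its Poisson analogue \cite[Chapter 19]{LP} give
\begin{equation}\label{russo}
\frac d{ds}\E'\Phi(Y_s)=\E'\sum_{x\in X\setminus Y_s}\frac{\dot q(x)}{1-q(x)}\Psi_{Y_s}(x)+\lambda\,\E'\int\dot q'\,\Psi_{Y_s}\,d\mu .
\end{equation}

{\flushleft\bf Claim.} Fix $\delta\in(0,1)$. Outside a rare event, replacing the first term on the right of \eqref{russo} by $\lambda\E'\int\dot q\,\Psi_{Y_s}d\mu$ changes its integral over $[0,4]$ by at most $C\delta\lambda$, with $C$ independent of $\delta$.
\medskip

Choose $\theta\in(0,1)$ with $e^{\mu(\Omega)}(e\theta/\delta)^\delta<1$. By compactness there is a finite partition of $\Omega$ such that $\|f-\bar f\|_{L^1}\le\theta\delta$ for all $f\in\mathcal F$, where $\bar f$ is obtained by averaging over the cells. The set $D_Y=\{|\Psi_Y-\bar\Psi_Y|>\delta\}$ then has measure at most $\theta$. Put $k=\lceil\delta\lambda\rceil$ and
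\[
U(X)=\frac1\delta\int_0^4\E'\,\#\{(Y,Z): Y,Z\subset X\text{ disjoint},\ \#Z=k,\ Z\subset D_{Y\cup P_s}\}\,ds .
\]
To bound the Poisson mean of $U$, integrate first over the points of $Z$ and then over those of $Y$. The result is at most $4\delta^{-1}e^{\lambda\mu(\Omega)}(\lambda\theta)^k/k!$, which tends to $0$. By Lemma \ref{lem-rare}(2) we may assume $U(X)<1$. The probability that at least $k$ points of $X\setminus Y_s$ lie in $D_{Y_s}$ then has integral at most $\delta$ over $[0,4]$.

Refine the partition by $B$. By Lemma \ref{lem-rare}(1) we may also assume that $\sum_A|\#(X\cap A)-\lambda\mu(A)|\le\delta\lambda$, the sum being over the refined cells. In particular $\#X\le C\lambda$. Since $1-q\ge\Delta$, replacing $\Psi_{Y_s}$ by $\bar\Psi_{Y_s}$ in the sum in \eqref{russo} costs at most $C\delta\lambda$ after integration in $s$. The functions $q$, $\dot q$ and $\bar\Psi_{Y_s}$ are constant on each refined cell $A$, and
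\[
\E'\Big|\frac{\#(A\cap X\setminus Y_s)}{1-q|_A}-\#(A\cap X)\Big|\le C\sqrt\lambda .
\]
So the sum may be replaced by $\lambda\int\dot q\,\bar\Psi_{Y_s}d\mu$, and then by $\lambda\int\dot q\,\Psi_{Y_s}d\mu$, at a further cost $C\delta\lambda$. This proves the claim.

Now integrate \eqref{russo} around the loop. The left side gives $0$. On the first and third sides $\dot q+\dot q'=0$. On the second, $\dot q+\dot q'=\Delta\mathbf1_B$ and $Y_s\subset X$. On the fourth, $\dot q+\dot q'=-\Delta\mathbf1_B$ and $Y_s$ contains a copy of $P$. By monotonicity,
\[
0\ge\lambda\Delta\Big(\int_B\Psi_X\,d\mu-\E\int_B\Psi_P\,d\mu\Big)-C\delta\lambda .
\]
It remains to take $\delta$ small.
\end{proof}

\subsection{Proof of Proposition \ref{prop-freq}}
Throughout, $\lambda$ is large. Let $\mathscr H$ be the space of harmonic functions on $B(o,T)$ with $H_u(t)<\infty$. Put $k=\sum_{j<l}d_j$, so that $k\le(1-\eps/2)\lambda\mu(B(o,T))$. Fix $\tau<1$ and an annulus $\Omega=\{t_0\le|z|\le t_1\}$, $0<t_0<t_1<t$, such that
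\begin{equation}\label{excess}
k\le(1-\eps/4)\,\tau\lambda\mu(\Omega).
\end{equation}
Let $P$ be the Poisson process of intensity $\tau\lambda$ on $\Omega$.

{\flushleft\bf Step 1: counting dimensions.}
Say that a finite set $Y\subset\Omega$ \emph{captures} $z\in\Omega$ if for all $u\in\mathscr H$
\begin{equation}\label{capture}
|u(z)|\le l^{2n}(|z|/t)^lH_u(t)^{1/2}+\sqrt k\,(t/t_0)^l\Big(\sum_{x\in Y}u(x)^2\Big)^{1/2}.
\end{equation}
We claim that all but at most $k$ points $z\in Y$ are captured by $Y\setminus\{z\}$.

Split the functional $e_z(u)=(t/|z|)^lu(z)$ as $e_z'+e_z''$, according to the degrees $j<l$ and $j\ge l$. By the Cauchy--Schwarz inequality, $|e''_z(u)|\le Cl^{n/2}H_u(t)^{1/2}$ for $z\in\Omega$. The functionals $e_z'$, $z\in Y$, span a space of dimension at most $k$. Among them choose a basis $(e'_{z_i})$ whose determinant has maximal modulus. By Cramer's rule, $e_z'=\sum c_ie'_{z_i}$ with $|c_i|\le1$ for every other $z\in Y$. Hence
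\[
\Big|e_z(u)-\sum c_ie_{z_i}(u)\Big|\le C(k+1)l^{n/2}H_u(t)^{1/2},
\]
and the claim follows since $k\le Cl^n$.

By the Mecke formula and \eqref{excess}, the set captured by $P$ has expected measure at least $\eps\mu(\Omega)/4$. Let $r>0$ be small; it will be fixed at the end, independently of $\lambda$. Averaging over centres, we find a ball $B=B(a,r)\subset\Omega$ in which the captured set has expected relative measure at least $\eps/8$.

{\flushleft\bf Step 2: a Gram determinant.}
Put $\rho=|a|$. There is a constant $L$, independent of $r$, with $B^*\subset\{|z|\le\rho e^{Lr/2}\}$, and we may assume $\rho e^{Lr}<t$. Give $\mathscr H$ the rotation-invariant Hilbert norm
\[
\|u\|^2=(\rho/t)^{2(1-\eps)l}H_u(t)+H_u(\rho e^{Lr}).
\]
By \eqref{Hsup},
\begin{equation}\label{local}
\sup_{B^*}|u|\le C_r\|u\| .
\end{equation}
Let $K$ be the reproducing kernel for this norm. Put $c_1=\eps\log(t/t_1)$, $M=2\log(t/t_0)+2c_1$ and $\sigma=e^{-Ml}$, and define
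\[
\Phi(Y)=\frac1l\log\det\big(\sigma I+(K(x,x'))_{x,x'\in Y}\big).
\]
By the Schur complement formula, the increments of $\Phi$ are $\Psi_Y=l^{-1}\log(\sigma+S_Y)$, where
\[
S_Y(z)=\sup\Big\{u(z)^2:\ \|u\|^2+\sigma^{-1}\sum_{x\in Y}u(x)^2\le1\Big\}.
\]
They decrease as $Y$ grows. Also $S_Y=\sum f_i^2$, where $(f_i)$ is an orthonormal basis for the quadratic form in the last display. Evaluation at the points of a fixed complex neighbourhood of $\Omega$ has norm at most $e^{Cl}$, so $S_Y$ extends holomorphically to that neighbourhood with a bound $e^{Cl}$. By Lemma \ref{lem-compact}, the hypotheses of Lemma \ref{lem-compare} hold.

Take $Lr\le c_1/4$. If $P$ captures $z\in B$, then \eqref{capture} gives
\[
S_P(z)^{1/2}\le l^{2n}e^{(Lr-c_1)l}+\sqrt k\,e^{-c_1l},
\]
and hence $\Psi_P(z)\le-c_1$. By \eqref{local}, $\Psi_P\le o(1)$ on the rest of $B$. The mean of $\E\Psi_P$ over $B$ is therefore at most $-c_1\eps/8+o(1)$. Since $\E\Psi_P$ is radial, the same holds for every rotated copy of $B$.

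{\flushleft\bf Step 3: smallness on a whole sphere.}
Cover the sphere $\{|z|=\rho\}$ by at most $C_r$ rotated copies $B'$ of $B$, and put $c_2=c_1\eps/20$. By Lemmata \ref{lem-rare} and \ref{lem-compare}, outside a rare event the mean of $\Psi_{X\cap\Omega}$ over each $B'$ is at most $-2c_2$. As $\Psi_{X\cap\Omega}\ge-M$, we then have $S_{X\cap\Omega}\le e^{-c_2l}$ on a subset of $B'$ of relative measure at least $c_2/M$.

Let $u$ be as in the proposition. Then $u^2\le S_{X\cap\Omega}\|u\|^2$. By \eqref{local} and Lemma \ref{lem-remez}, $\sup_{B'}|u|\le C_re^{-c_3l}\|u\|$, where $c_3>0$ \emph{does not depend on $r$}. Hence, by \eqref{Hsup},
\[
H_u(\rho)\le C_re^{-2c_3l}\Big((\rho/t)^{2(1-\eps)l}H_u(t)+H_u(\rho e^{Lr})\Big).
\]
Suppose that $N_u(t)<(1-\eps)l$. By monotonicity of $N_u$, the bracket is at most $2e^{2Lrl}H_u(\rho)$. If $r$ is fixed with $Lr<c_3$, this is impossible for large $\lambda$. \qed

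\subsection{Proof of Theorem \ref{thm-jensen}}
Apply Proposition \ref{prop-freq}, with a smaller $\eps$, at the radii of a fine but fixed grid in $(T_1,T_2)$. Then use the monotonicity of $N_u$ and the identity
\[
\frac d{dr}\,\frac12\log H_u(\tanh(r/2))=\frac{N_u(\tanh(r/2))}{\sinh r},
\]
integrated from the first grid point to $T_2$. By \eqref{Hsup}, passing from $H_u^{1/2}$ to $M_u$ costs an additive constant, while the right side of \eqref{jensen} tends to infinity with $\lambda$. Thus \eqref{jensen} holds \emph{outside a rare event}. \qed

\section{Reconstruction of harmonic functions}\label{sec-rec}

\subsection{Proof of Theorem \ref{thm-main}(1)}
We have $\mu(B(o,r))\sim|S^n|\sinh^nr/n$ as $r\to\infty$, and $|S^{n-1}||S^n|=2(2\pi)^n/(n-1)!$. So the integrand in \eqref{jensen}, divided by $\gamma_*=\gamma_*(\lambda)$, is independent of $\lambda$ and tends to $1$.

Call $v\in V$ \emph{good} if every $u$ that is harmonic near $\overline B(v,T)$ and vanishes on $X\cap B(v,T)$ satisfies
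\[
\max_{\overline B(v,T)}|u|\ge e^{(1-\eps)\gamma_*(T+1)}\max_{\overline B(v,1)}|u| .
\]
Fix $T=T(m,\eps)>1$ so large that this follows from \eqref{jensen}, centred at $v$, with $\eps/2$ in place of $\eps$. Failure to be good is then contained in a rare event.

A \emph{chain} is a sequence of distinct points of $V$ with steps of length at most $T+1$. Let $K$ bound the number of points of $V$ in a closed ball of radius $2T$. There are at most $K^k$ chains of $k$ vertices starting at a given $v_0$. Among any $\eps k$ vertices, at least $\eps k/K$ are at mutual distances greater than $2T$. So the probability that one of these chains has at least $\eps k$ bad vertices is at most $(2K)^kp^{\eps k/K}$, where $p\to0$ as $\lambda\to\infty$. For large $\lambda$ this is summable in $k$. Almost surely, therefore, for every $v_0$ and all large $k$, each such chain has at least $(1-\eps)k$ good vertices.

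Fix $z$, and a point $v_0\in V$ within distance $1$ of $z$. Let $R$ be large, and let $u\ne0$ be harmonic on $B(z,R)$ and vanish on $X\cap B(z,R)$. Then $u$ is not constant. Put $k=\lfloor(R-4)/(T+1)\rfloor$. For $i<k$, choose $v_{i+1}\in V$ within distance $1$ of a maximum point of $|u|$ on $\overline B(v_i,T)$. By the strong maximum principle the numbers $\max_{\overline B(v_i,1)}|u|$ increase strictly, so the $v_i$ form a chain. Consequently
\[
e^{(1-\eps)^2\gamma_*(T+1)k}|u(z)|\le\sup_{B(z,R-1)}|u|\le Ce^{nR/2}\|u\|_{z,R},
\]
where the last step is the mean value property. If $\eps\gamma_*\ge n$, this gives $\mathcal E_X(z,R)\le e^{-(1-3\eps)\gamma_*R}$ for large $R$. Rename $\eps$ and apply \eqref{error}. \qed

\subsection{Proof of Theorem \ref{thm-all}}\label{sec-all}
Let $V'$ be a maximal $2\rho$-separated set. Call $v\in V'$ \emph{occupied} if $X$ meets $B(v,\rho)$. Consider sequences of $k$ distinct points of $V'$ with a given first point and with steps at most $8\rho$. By (A2), the probability that one of them has at least $k/2$ unoccupied points is at most
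\[
(Ce^{8n\rho})^k\exp\big(-k\lambda\mu(B(o,\rho))/2\big).
\]
Fix $\rho=\rho(m,\lambda)\ge1$ for which this is summable. Almost surely, for every first point and all large $k$, every such sequence has at least $k/2$ occupied points.

If a harmonic function $u$ on $B(w,4\rho)$ vanishes at some $x\in B(w,3\rho)$, then
\[
u(w)^2=(u(x)-u(w))^2\le C\|u-u(w)\|_{w,4\rho}^2=C\big(\|u\|^2_{w,4\rho}-u(w)^2\big).
\]
Thus $u(w)^2\le\theta\|u\|_{w,4\rho}^2$ with $\theta=\theta(m,\rho)<1$.

Now let $u$ be harmonic on $B(z,R)$ and vanish on $X\cap B(z,R)$. Let $Z_0=z$, let $Z_{j+1}$ be uniform in $B(Z_j,4\rho)$, and let $\tau$ be the exit time from $B(z,R-4\rho-1)$. Let $\nu_j$ count the times $i<j$ at which $B(Z_i,3\rho)$ meets $X$. With $X$ fixed, $\theta^{\nu_j}u(Z_j)^2$ is a bounded submartingale up to time $\tau$.

Replace each $Z_j$ by a nearest point of $V'$ and erase loops. For large $R$ this leaves a sequence as above with at least $R/9\rho$ points. So $\nu_\tau\ge R/20\rho$ for \emph{every} trajectory. The law of $Z_\tau$ is radial about $z$ and is carried by $B(z,R-1)$, and the spherical means of $u^2$ increase with the radius. Hence
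\[
u(z)^2\le\theta^{R/20\rho}\,\E\,u(Z_\tau)^2\le C\theta^{R/20\rho}\|u\|_{z,R}^2 .\qed
\]

\section{Sharpness of the simultaneous reconstruction}\label{sec-sharp}

We now prove Theorem \ref{thm-main}(2). Add to the given process an independent Poisson process, so that the total intensity becomes $\lambda+1$. From now on $X$ denotes the union and $\lambda$ its intensity. Then $X$ is invariant and satisfies (A2)--(A5). Write $\gamma=\gamma_*(\lambda)$.

\begin{proposition}\label{prop-interp}
There is $C=C(m)$ such that, for $\eps\in(0,1)$ and $\lambda\ge\lambda_0(m,\eps)$, the following holds almost surely. For every $a_0\in X$ there is a harmonic function $u$ that vanishes on $X\setminus\{a_0\}$ but not at $a_0$, and satisfies $|u(z)|\le e^{(1+C\eps)\gamma d(o,z)}$.
\end{proposition}

Theorem \ref{thm-main}(2) follows by taking for $a_0$ one of the added points.

We use the half-space model, with points $z=(x,y)\in\R^n\times(0,\infty)$, base point $o=(0,1)$ and volume $d\mu=y^{-m}dx\,dy$. The Laplacian is $y^2(\Delta_x+\partial_y^2)-(n-1)y\partial_y$, and $|z|$ denotes the Euclidean norm. A point $a=(x_a,y_a)$ is identified with the isometry $z\mapsto az=(x_a+y_ax,y_ay)$, which sends $o$ to $a$. Functions are now complex-valued.

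\subsection{Localized harmonic functions}\label{sec-beams}
For a unit vector $\omega\in\R^n$ put
\[
\zeta_\omega(z)=\sqrt{|z|^2-(x\cdot\omega)^2}-i\,x\cdot\omega,\qquad g_\omega=2\big(1-\sqrt{\zeta_\omega}\big).
\]
On functions of $\operatorname{Re}\zeta_\omega$ and $\operatorname{Im}\zeta_\omega$, the Laplacian acts as $y^2$ times the flat Laplacian in these two variables. So every holomorphic function of $\zeta_\omega$ in the right half-plane is harmonic on $\HH^m$. Since $|\zeta_\omega|=|z|$ and $\operatorname{Re}\zeta_\omega\ge y$,
\begin{equation}\label{beam}
\operatorname{Re}g_\omega(z)\le-\log y-D(z),\qquad D(z):=\sqrt{2(|z|+y)}-2-\log y .
\end{equation}
The function $D$ is the sum of the non-negative functions $\sqrt{2(|z|+y)}-2\sqrt y$ and $2\sqrt y-2-\log y$. It vanishes only at $o$, is comparable to $d(o,z)^2$ near $o$, and tends to infinity with $d(o,z)$.

Let $Q_\delta=[-\delta,1+\delta]^n\times[1-\delta,2+\delta]$ and $Q=Q_0$. For $r>0$, let $\Sigma$ be the set of points of $Q$ with $y\in1+\sqrt r\,\Z$. Given $\Gamma$, write $[u]_A=\sup_Ay^\Gamma|u|$.

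\begin{lemma}\label{lem-W}
Fix $\delta\in(0,1/4]$. Let $\Gamma$ be large and $r$ small, with $\Gamma r\ge\log\Gamma$. There is a space $W$ of harmonic functions with
\[
\dim W=(1+o(1))\,|S^{n-1}|(\Gamma/2\pi)^n\mu(Q),\qquad\Gamma\to\infty,
\]
such that for all $u\in W$ and $z\in\HH^m$
\begin{equation}\label{Wbound}
y^\Gamma|u(z)|\le e^{C\Gamma r}\,[u]_\Sigma\,\sup_{a\in Q_\delta}e^{-\Gamma D(a^{-1}z)} .
\end{equation}
\end{lemma}

\begin{proof}
Let $\Xi=\{\xi\in2\pi\Z^n:\Gamma/2\le|\xi|\le\Gamma\}$. Since $\mu(Q)=(1-2^{-n})/n$, the cardinality of $\Xi$ has the stated asymptotic. For $\xi\in\Xi$ put $\omega=\xi/|\xi|$, $y_\xi=\Gamma/|\xi|$ and
\[
u_\xi(x,y)=y_\xi^{-\Gamma}\int_{[-\delta,1+\delta]^n}\exp\Big(\Gamma g_\omega\Big(\frac{x-x'}{y_\xi},\frac y{y_\xi}\Big)\Big)e^{i\xi\cdot x'}dx' .
\]
By \eqref{beam}, $y^\Gamma|u_\xi(z)|\le C\sup_{a\in Q_\delta}e^{-\Gamma D(a^{-1}z)}$. On $Q$, extending the integral to $\R^n$ changes $y^\Gamma u_\xi$ by $O(e^{-c\Gamma})$. Therefore
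\[
y^\Gamma u_\xi(x,y)=b_\xi(y)e^{i\xi\cdot x}+O(e^{-c\Gamma})\quad\text{on }Q,
\]
where $y^{-\Gamma}b_\xi(y)e^{i\xi\cdot x}$ is harmonic and tends to $0$ as $y\to\infty$. Separation of variables shows that $b_\xi(y)$ is a multiple of $y^{\Gamma+n/2}K_{n/2}(|\xi|y)$, where $K_{n/2}$ is the modified Bessel function. Recall that $K_{n/2}(s)\asymp s^{-1/2}e^{-s}$ for $s\ge1$.

Write $x_\parallel=x\cdot\omega$ and $x_\perp=x-x_\parallel\omega$. Then
\[
g_\omega(x,1)=ix_\parallel-x_\parallel^2/4-|x_\perp|^2/2+O(|x|^3),\qquad D(x,1)\ge c\min(|x|^2,|x|^{1/2}).
\]
Rescaling $x$ by $\sqrt\Gamma$ and using dominated convergence, we get
\[
b_\xi(y_\xi)=y_\xi^n\int_{\R^n}e^{\Gamma(g_\omega(x,1)-ix_\parallel)}dx\sim c\,y_\xi^n\Gamma^{-n/2}.
\]
Hence $|b_\xi(y)|\ge c\Gamma^{-n/2}e^{-C\Gamma(y-y_\xi)^2}$ for $y\in[1,2]$.

Let $u=\sum\alpha_\xi u_\xi$. Integrate $y^\Gamma ue^{-i\xi\cdot x}$ over the horizontal slice of $\Sigma$ nearest to the height $y_\xi$. This gives
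\[
|\alpha_\xi|\le e^{C\Gamma r}\Big([u]_\Sigma+e^{-c\Gamma}\max_{\xi'}|\alpha_{\xi'}|\Big).
\]
As $r$ is small, $\max|\alpha_\xi|\le2e^{C\Gamma r}[u]_\Sigma$. So the $u_\xi$ are linearly independent, and their span satisfies \eqref{Wbound}.
\end{proof}

\subsection{Peak functions}
The next definition involves constants $C_1$, $R_0$ and $\kappa$, which are chosen in this order. The first two will depend only on $m$.

\begin{definition}
A configuration $X$ is \emph{$\Gamma$-regular} if $\#(X\cap B(o,1))\le\Gamma^m$ and, for every $p\in\Z^n$ with $|p|\le\kappa\Gamma$, there is a harmonic function $\ell$ with $\ell(o)=1$ and
\begin{align}
|\ell(z)|&\le\exp\big(\Gamma(C_1-|z|^{1/2}/C_1)\big)&&\text{for }z\in\HH^m,\label{far}\\
|\ell(z)|&\le\Gamma^{-m-1}y^{-\Gamma}\exp\big(p\cdot x-\kappa\Gamma d(o,z)^2\big)&&\text{for }z\in X\cap B(o,R_0).\label{near}
\end{align}
A point $a\in X$ is \emph{$\Gamma$-regular} if the configuration $a^{-1}(X\setminus\{a\})$ is.
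\end{definition}

Regularity is a Borel condition, by normal families. It is preserved when points are removed. Put $\beta=1/(4m)$.

\begin{proposition}\label{prop-peak}
There is $C_1=C_1(m)$ with the following property. For all $R_0\ge1$ and $\eps\in(0,1)$ there are $\kappa,c>0$ such that, for large $\lambda$ and all $t\ge1+\eps$,
\[
\PP(X\text{ is not }t\gamma\text{-regular})\le\exp(-c\,t\gamma^\beta).
\]
\end{proposition}

\begin{proof}
Put $\Gamma=t\gamma$ and recall that $\lambda=|S^{n-1}|(\gamma/2\pi)^n$. Since $t\gamma^\beta\ge\Gamma^\beta$, factors polynomial in $\Gamma$ are absorbed by the asserted bound. By (A2), the condition on the number of points fails with probability at most $e^{C\lambda-\Gamma^m}$. We construct $\ell$ in two different ways, according to the size of $t$.

{\flushleft\bf The case $t\le\gamma^{n/2-1/4}$.}
Fix $\delta\le1/4$ with $\mu(Q_{2\delta})\le(1+\eps/2)\mu(Q)$. Put $r=1/(t\gamma^\beta)$, so that $\Gamma r=\gamma^{1-\beta}\ge\log\Gamma$, and take $W$ from Lemma \ref{lem-W}. Let $W_X$ be the subspace of functions vanishing on $X\cap Q_{2\delta}$. Then
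\[
\E\dim W_X\ge(1-o(1))\,t^n\lambda\mu(Q)-\lambda\mu(Q_{2\delta})\ge c\Gamma^n .
\]

Cover $\Sigma$ by at most $Cr^{-n-1/2}$ balls $B$ of radius $r$ with centres in $\Sigma$. Let $Y_B$ be the least codimension in $W_X$ of a subspace on which $[u]_B\le\frac12[u]_\Sigma$. By \eqref{Wbound}, $[\,\cdot\,]_\Sigma$ is a norm on $W$. These subspaces therefore have trivial intersection, and $\sum_BY_B\ge\dim W_X$. Hence there is a deterministic ball $B$ with
\[
\E Y_B\ge b:=c\Gamma^nr^{n+1/2}=c\,\gamma^{n-\beta(n+1/2)}t^{-1/2}.
\]
Adding a point to $X$ changes $Y_B$ by at most $1$. Moreover $b\le\lambda$, $t^2\le\gamma^{n-1/2}$ and $\frac12-\beta(2n+1)=\beta$. So (A3) gives
\[
\PP(Y_B=0)\le Ce^{-cb^2/\lambda}\le Ce^{-ct\gamma^\beta}.
\]

Choose $c_0\in(0,1]$ such that $D(a^{-1}z)\ge c_0$ for $a\in Q_\delta$ and $z\notin Q_{2\delta}$. If $Y_B\ge1$, some $u\in W_X$ has $[u]_\Sigma=1$ and $[u]_B>1/2$. By \eqref{Wbound}, $\sup_{B^*}|u|\le e^{C\Gamma r}\sup_B|u|$. By Lemma \ref{lem-remez}, the set where $y^\Gamma|u|<e^{-c_0\Gamma/4}$ has relative measure at most $2e^{-c/r}$ in $B$. By Fubini's theorem there is a deterministic point $a\in B$ such that, with probability at least $1-Ce^{-ct\gamma^\beta}$, some $u\in W_X$ satisfies
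\[
[u]_\Sigma=1,\qquad y_a^\Gamma|u(a)|\ge e^{-c_0\Gamma/4}.
\]

Put $\ell(z)=u(az)/u(a)$. The bound \eqref{Wbound} and the definition of $D$ give \eqref{far}, with $C_1$ depending only on $m$. If $az\in X$, then either $az\in Q_{2\delta}$ and $\ell(z)=0$, or $y^\Gamma|\ell(z)|\le e^{-c_0\Gamma/2}$. If $\kappa$ is small in terms of $c_0$ and $R_0$, this implies \eqref{near} for the configuration $a^{-1}X$ and all $|p|\le\kappa\Gamma$. Finally, $a^{-1}X$ has the same law as $X$.

{\flushleft\bf The case $t>\gamma^{n/2-1/4}$.}
Now put $r=\gamma^{(\beta-1)/2}$. Then
\begin{equation}\label{scales}
\Gamma r^2=t\gamma^\beta,\qquad\frac{\lambda r^m}{\Gamma r^2}\le\frac{C\gamma^{(n-1)(1+\beta)/2}}t\le C\gamma^{-1/8}.
\end{equation}
Fix $p$, write $p=|p|\omega$ with $\omega$ a unit vector, and let $\zeta=\zeta_\omega$. Let $\zeta_j$ be the values of $\zeta$ at the points of $X\cap B(o,r)$. Almost surely $0<|\zeta_j-1|\le2r$. Set
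\[
\ell=e^{(\Gamma-i|p|)g_\omega}\,\Theta,\qquad\Theta=\prod_j\frac{\zeta-\zeta_j}{1-\zeta_j},\qquad S=\sum_j\log\frac{6r}{|1-\zeta_j|}.
\]
This $\ell$ is harmonic, equals $1$ at $o$, and vanishes on $X\cap B(o,r)$. Every term of $S$ exceeds $1$, so
\[
\log|\Theta|\le S\big(1+\log(1+|\zeta-1|/r)\big).
\]
Since $|1-\zeta|\ge|x\cdot\omega|$, property (A2) gives $\E e^{S/2}\le e^{C\lambda r^m}$. By \eqref{scales} and a union bound over $p$, with probability at least $1-e^{-ct\gamma^\beta}$ we have $S\le\kappa\Gamma r^2$ for all $|p|\le\kappa\Gamma$.

Assume this, and let $\kappa\le1/2$. As $|\arg\sqrt\zeta|\le\pi/4$,
\[
\log|\ell|\le\Gamma\big(2-\sqrt{|z|/2}\big)+\Gamma\big(C+\log(2+|z|)\big),
\]
which gives \eqref{far}. On $B(o,R_0)$ we have $\operatorname{Im}g_\omega=x\cdot\omega+O(d(o,z)^2)$. By \eqref{beam}, for $r\le d(o,z)<R_0$,
\[
\log|\ell(z)|\le-\Gamma\log y+p\cdot x-(c-C\kappa)\Gamma d(o,z)^2,
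\]
where $c$ and $C$ depend only on $m$ and $R_0$. For small $\kappa$ this implies \eqref{near}, because $\Gamma r^2\ge\Gamma^\beta$.
\end{proof}

\subsection{Summing the peak functions}
This step is deterministic. Let $G$ be a positive $C^2$ function on $\HH^m$ whose Euclidean partial derivatives satisfy
\begin{equation}\label{slow}
|\partial^jG|\le\eta\,G\,y^{-|j|},\qquad|j|=1,2,
\end{equation}
where $m\eta\le1/8$. Then $G(z')\le G(z)e^{m\eta d(z,z')}$. Define
\[
\psi(x,y)=\int_y^1G(0,h)\frac{dh}h+\int_y^\infty\big(G(x,h)-G(0,h)\big)\frac{dh}h .
\]
Since $G(x,h)\le G(x,y)(h/y)^{1/8}$ for $h\ge y$, the second integral converges by \eqref{slow}, and
\begin{equation}\label{psi}
y\,\partial_y\psi=-G,\qquad|\partial_x^j\psi|\le2\eta\,G\,y^{-|j|},\quad|j|=1,2 .
\end{equation}
In particular, the hyperbolic gradient of $\psi$ has length at most $(1+C\eta)G$.

\begin{lemma}\label{lem-glue}
There are $R_0$ and $C$, depending only on $m$, with the following property. Given $\kappa$, let $\eta$ be small enough and $\inf G$ large enough. Suppose that every $a\in X$ is $\lceil G(a)\rceil$-regular. Then for each $a_0\in X$ there is a harmonic function $u$ with $|u|\le e^{\psi+CG}$ that vanishes on $X\setminus\{a_0\}$ but not at $a_0$.
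\end{lemma}

\begin{proof}
We shall find harmonic functions $\ell_a$, $a\in X$, with
\begin{equation}\label{columns}
\ell_a(a)=e^{\psi(a)},\qquad|\ell_a|\le e^{\psi+CG},\qquad\sum_{z\in X\setminus\{a\}}e^{-\psi(z)}|\ell_a(z)|\le\frac12 .
\end{equation}
This suffices. For $\alpha\in\ell^1(X)$ the series $u=\sum\alpha_a\ell_a$ converges locally uniformly. The map $\alpha\mapsto(e^{-\psi}u)|_X$ is within $1/2$ of the identity of $\ell^1(X)$, hence invertible. Take the preimage of the indicator of $a_0$, divided by $2$.

Conditions \eqref{slow} and \eqref{psi} are invariant under the maps $z\mapsto az$. So we may assume that $a=o$ and $\psi(o)=0$. Let $\Gamma=\lceil G(o)\rceil$, and let $p\in\Z^n$ be nearest to $\nabla_x\psi(o)$. Then $|p|\le C\eta\Gamma+\sqrt n\le\kappa\Gamma$. Let $\ell_o=\ell$ be the function provided by regularity.

{\flushleft\bf Distant points.}
Put $h=\max(1,|z|)$, and follow the path $o\to(0,h)\to(x,h)\to(x,y)$. Its three parts have lengths $\log h$, at most $1$, and $\log(h/y)$. If $\inf G\ge4m$, then \eqref{psi} gives
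\[
\psi(z)-2m\,d(o,z)\ge-C\Gamma h^{1/8}+\frac12\int_y^hG(x,s)\frac{ds}s .
\]
We claim that the right side is at least $\Gamma(1+C_1-|z|^{1/2}/C_1)$ when $d(o,z)\ge R_0$. This is clear if $h$ exceeds some $h_0(m)$. Otherwise $y\le y_0$, where $y_0\to0$ as $R_0\to\infty$. For $\eta$ small in terms of $R_0$, we have $G\ge\Gamma/2$ on $\{|x|\le h_0\}\times[y_0,1]$. The integral is then at least $\frac12\Gamma\log(1/y_0)$, which proves the claim for a suitable $R_0=R_0(m)$. By \eqref{far},
\begin{equation}\label{outer}
e^{-\psi(z)}|\ell(z)|\le e^{-\Gamma-2m\,d(o,z)}\qquad\text{if }d(o,z)\ge R_0 .
\end{equation}

{\flushleft\bf Nearby points.}
On $B(o,R_0)$ we have $G\asymp\Gamma$ and $|\psi|\le C\Gamma$. Together with \eqref{far} and \eqref{outer}, this gives $|\ell|\le e^{\psi+CG}$ everywhere. By \eqref{slow} and \eqref{psi}, the second derivatives of $\psi+G(o)\log y$ are $O(\eta\Gamma)$ on $B(o,R_0)$. Taylor's formula gives there
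\[
\psi(z)\ge-\Gamma\log y+p\cdot x-C\eta\Gamma d(o,z)^2-C .
\]
Take $C\eta\le\kappa$. Then \eqref{near} and \eqref{outer} yield
\[
e^{-\psi(z)}|\ell(z)|\le C\Gamma^{-m-1}e^{-2m\,d(o,z)}\qquad\text{for all }z\in X\setminus\{o\}.
\]
Every point of $X$ is regular, so a ball of radius $1/2$ at distance $s$ from $o$ contains at most $C\Gamma^me^{ms/8}$ points of $X$. The sum in \eqref{columns} is thus at most $C/\Gamma\le1/2$.
\end{proof}

\subsection{Proof of Proposition \ref{prop-interp}}
Take $C_1$ from Proposition \ref{prop-peak}, then $R_0$ from Lemma \ref{lem-glue}, then $\kappa$, and then $\eta\le\eps$. Put $\gamma_1=(1+\eps)\gamma$. For $v\in V$, let $t_v\gamma_1$ be the supremum of the integers $\Gamma\ge\gamma_1$ for which some point of $X\cap\overline B(v,1)$ is not $\Gamma$-regular. Put $t_v=0$ if there is no such integer.

The variable $t_v$ is an increasing function of $X\cap B(v,R_0+1)$. By (A5), invariance and Proposition \ref{prop-peak}, a given $\Gamma$ occurs with probability at most $C\lambda\exp(-c\gamma^\beta\Gamma/\gamma)$. Hence $t_v$ is almost surely finite, and for all fixed $s,A>0$
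\begin{equation}\label{moments}
\sup_v\E\big[t_v^se^{At_v}\big]\to0\qquad\text{as }\lambda\to\infty .
\end{equation}

For a fixed $s\ge1$ define
\[
G(z)=\gamma_1\Big(1+\sum_{v\in V}w_v(z)\Big)^{1/s},\qquad w_v(z)=(2t_v)^s\Big(\frac{\cosh1}{\cosh d(v,z)}\Big)^{2m}.
\]
The formula $\cosh d(v,z)=(|x-x_v|^2+y^2+y_v^2)/(2yy_v)$ gives $|\partial^jw_v|\le C(m)w_vy^{-|j|}$ for $|j|=1,2$. By \eqref{moments}, the series almost surely converges locally uniformly with two derivatives. So \eqref{slow} holds if $s$ is large in terms of $\eta$. Also $G\ge\max(\gamma_1,2t_v\gamma_1)$ on $\overline B(v,1)$. Every $a\in X$ is therefore $\lceil G(a)\rceil$-regular, and Lemma \ref{lem-glue} applies. It remains to bound $\psi+CG$.

Let $I$ be a geodesic segment of length $L$. By subadditivity of $w\mapsto(1+w)^{1/s}-1$,
\[
\int_I\Big(\frac G{\gamma_1}-1\Big)\le\sum_vf_v,\qquad f_v=\int_I\min(w_v,w_v^{1/s}).
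\]
Put $\chi_v=\int_Ie^{-2m\,d(v,\cdot)}$. Then
\[
f_v\le C_st_v,\qquad f_v\le C_s\chi_vt_v^s,\qquad\sum_v\chi_v\le CL .
\]
Split $V$ into $K=K(m)$ classes, in each of which the balls $B(v,R_0+1)$ are disjoint. Put $A=(m+2)/\eps$. Apply H\"older's inequality across the classes, (A4) within each class, and the inequality $e^w\le1+we^w$. For large $\lambda$, by \eqref{moments},
\[
\log\E\,e^{A\sum f_v}\le\frac1K\sum_v\log\E\,e^{AKf_v}\le AC_s\sum_v\chi_v\,\E\big[t_v^se^{AKC_st_v}\big]\le L .
\]
Thus $\PP(\sum f_v>\eps L)\le e^{-(m+1)L}$. These bounds are summable over the segments $[o,v]$, $v\in V$. Almost surely, for all but finitely many $v$,
\[
\int_{[o,v]}(G-\gamma_1)\le\eps\gamma_1\,d(o,v).
\]

For such $v$ we get $\psi(v)\le(1+C\eta)(1+\eps)\gamma_1d(o,v)$. Since $G\ge\gamma_1$, and $G$ changes by a factor less than $2$ over unit distances, the last unit of the segment gives $G(v)\le2\gamma_1(1+\eps d(o,v))$. Every point is within distance $1$ of $V$, so
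\[
\psi(z)+CG(z)\le(1+C\eps)\gamma\,d(o,z)+O(1),
\]
where $C$ depends only on $m$ and the term $O(1)$ is a random constant. Dividing the function of Lemma \ref{lem-glue} by a constant completes the proof. \qed

\end{document}
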